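\documentclass{elsart}
\usepackage{fullpage,amssymb,amsmath,amsfonts}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\sxdeg}{\mathop{\mathrm{sxdeg}}}
\newcommand{\trace}{\mathop{\mathrm{trace}}}
\newcommand{\QM}{\mathop{\mathrm{QM}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\begin{frontmatter}
\title{Symmetry groups, optimal block sizes, \\ and sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gatermann and Parrilo represent a sum of squares that is invariant under a finite group $G$ by one pair of matrices for each real irreducible representation. In $n$ variables and degree $2d$, a representation of dimension $n_i$ contributes a real semidefinite block of size about $n_i\binom{n+d}{n}/|G|$. We show that the factor $n_i$ can be removed without changing the cone. For every finite group we construct an exact description with overlapping blocks of size $\binom{n+d}{n}/|G|+O(d^{n-1})$, and we show that every semidefinite description needs a block of size at least $\binom{n+d}{n}/|G|$. We also determine the smallest possible matrices in any representation of the original, degree-independent form. Their sizes are the multiplicities of the irreducible representations in the coinvariant algebra. As a consequence, the invariant sums of squares form a finitely generated preordering only when $G$ is generated by commuting reflections.

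\noindent
{\bf AMS Subject Classification:} 14P99, 13A50, 90C22
\end{abstract}
\begin{keyword} sums of squares, finite groups, invariant theory, semidefinite extension degree
\end{keyword}
\end{frontmatter}

\section{Introduction and preliminaries}

Deciding whether a real polynomial of degree $2d$ in $n$ variables is a sum of squares (SOS) is a semidefinite program with one matrix of size $\binom{n+d}{n}$. The size of the largest matrix is a main obstacle to solving such programs. Averkov \cite{Av} proved that for general polynomials it cannot be lowered, no matter how many auxiliary variables and constraints are introduced.

Symmetry changes this picture. Suppose that $f$ is invariant under a finite group $G$, whose real irreducible representations have dimensions $n_1,\ldots,n_h$. The main theorem of Gatermann and Parrilo \cite[Theorem 6.2]{GP} states that if $f$ is SOS, then
\begin{equation}\label{eq:gp}
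f=\sum_{i=1}^h\langle S_i,\Pi_i\rangle .
\end{equation}
Here the $\Pi_i$ are matrices of invariants that depend only on the group action, and the $S_i$ are SOS matrices in the primary invariants. Both have size $t\,n_i$, where $t$ is the number of secondary invariants. In degree $2d$, the $i$-th term of (\ref{eq:gp}) becomes a semidefinite block of size about $n_i\binom{n+d}{n}/|G|$.

This reduction is now a standard tool. It has been extended to compact groups \cite{CKS} and to constrained problems \cite{RTAL}, and worked out for symmetric and reflection groups \cite{BR,DR}. Versions with Hermitian matrices \cite{LL}, and with SOS matrices over the whole invariant ring \cite{MRS}, are also available. In all of these the blocks are governed by the multiplicities of the irreducible representations. Smaller blocks have been obtained by exploiting the sparsity of a particular polynomial \cite{KMMW,BS}, in general at the price of a weaker relaxation. They have also been obtained for trigonometric polynomials \cite{OSV}, by a device that does not carry over to ordinary ones.

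We ask how small the matrices can be made for the full cone $\Sigma^G_{2d}$ of invariant sums of squares of degree at most $2d$. The answers are as follows.

\begin{description}
\item[Smaller blocks.] The cone $\Sigma^G_{2d}$ has an explicit description with $\sum_i n_i$ overlapping blocks, each of size $\frac1{|G|}\binom{n+d}{n}+O(d^{n-1})$ (Theorem~\ref{thm:rep}). Asymptotically in $d$, this divides the largest real block of \cite{GP} by $\max_i n_i$.

\item[Optimality.] Every semidefinite description of $\Sigma^G_{2d}$ has a block of size at least $\frac1{|G|}\binom{n+d}{n}$ (Theorem~\ref{thm:opt}). For the symmetry group of a regular polygon with an even number of sides, we obtain the exact optimum in every degree.

\item[Minimal matrices.] Among all representations of the form (\ref{eq:gp}), with any finite family of fixed matrices, the smallest sizes are the multiplicities $\mu_i$ of the irreducible representations in the coinvariant algebra (Theorem~\ref{thm:min}). In particular no term can be omitted.

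\item[Scalar multipliers.] Matrices of size one suffice in (\ref{eq:gp}) exactly when $G$ is generated by commuting reflections (Corollary~\ref{cor:fg}). Cimpri\v c, Kuhlmann and Scheiderer \cite[Section 5]{CKS} raised this finite generation question and gave a counterexample of order two. The corollary settles it for all linear actions of finite groups.
\end{description}

Several ingredients come from earlier work. Orthogonal bases over the field of invariants underlie the fact, recalled in \cite[Section 5]{CKS}, that scalar multipliers suffice once denominators are allowed. We use such bases without denominators, to create a sparsity pattern, and then apply a special case of the positive semidefinite completion theorem \cite{GJSW}. Completions were used to shrink exact SOS descriptions on finite abelian groups in \cite{FSP}, and arrow patterns that are present in the data are exploited in \cite{Handa}. The lower bound on block sizes is an application of Averkov's criterion. The proof of Theorem~\ref{thm:min} controls the summands of an SOS by prescribing many real zeros, a classical idea (see for instance \cite{CDLR}). Our zero sets are star configurations in the sense of \cite{GHM}.

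The paper is organized as follows. Section~\ref{sec:prel} recalls the reduction of \cite{GP}. The new representation is derived in Section~\ref{sec:blocks}, and its optimality in Section~\ref{sec:opt}. Section~\ref{sec:min} treats the degree-independent form (\ref{eq:gp}). The last two sections summarize the algorithm and compare the sizes for specific groups.

\section{Invariant sums of squares and semidefinite programs}
\label{sec:prel}

Throughout, $n\ge2$ and $G\subset O(n)$ is finite. We write $A=\R[x_1,\ldots,x_n]$ and $B=A^G$. A subscript ``$\le d$'' denotes the elements of degree at most $d$, and
\[
\beta(d)=\dim B_{\le d},
\]
with $\beta(d)=0$ for $d<0$. The set of invariant polynomials that are sums of squares in $A$ is $\Sigma^G$. Its part of degree at most $2d$ is the closed convex cone $\Sigma^G_{2d}$. All $O(\cdot)$ terms refer to $d\to\infty$ with $G$ fixed.

Let $\vartheta_i:G\to O(n_i)$, $i=1,\ldots,h$, be the real irreducible representations, with $\vartheta_1$ trivial. The matrices commuting with $\vartheta_i$ form a division algebra $\D_i$, isomorphic to $\R$, $\C$ or $\mathbb H$. Let $\delta_i$ be its real dimension. The module of \emph{equivariants} is
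\[
M_i=\{v\in A^{n_i}\;|\;v(gx)=\vartheta_i(g)v(x)\ \ \forall\, g\in G\}.
\]
It is a finitely generated graded $B$-module, and $v^Tv'\in B$ for $v,v'\in M_i$. We put $N_i(d)=\dim_\R (M_i)_{\le d}$, so that $N_1(d)=\beta(d)$. The multiplicity of $\vartheta_i$ is $n_i/\delta_i$ in the regular representation, and $N_i(d)/\delta_i$ in $A_{\le d}$. Therefore
\begin{equation}\label{eq:count}
\sum_{i=1}^h \frac{n_i^2}{\delta_i}=|G|,\qquad
\sum_{i=1}^h \frac{n_i}{\delta_i}\,N_i(d)=\binom{n+d}{n}.
\end{equation}

The next two facts are well known. The first is the basis of \cite{GP}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] $\Sigma^G_{2d}$ consists of the finite sums of polynomials $\|v\|^2$, with $v\in(M_i)_{\le d}$ and $1\le i\le h$.
\item[(ii)] If $x\in\C^n$ has trivial stabilizer, then the values $v(x)$, $v\in M_i$, span $\C^{n_i}$.
\end{enumerate}
\end{lemma}
{\bf Proof:} (i) Each $\|v\|^2$ is an invariant SOS. Conversely, let $f=\sum_k p_k^2\in\Sigma^G_{2d}$, so that $\deg p_k\le d$. Averaging over $G$ gives $f=\sum_k\|\tilde p_k\|^2$, where $\tilde p_k(x)=|G|^{-1/2}\bigl(p_k(g^{-1}x)\bigr)_{g\in G}$. Each $\tilde p_k$ is equivariant for the regular representation, which is an orthogonal sum of copies of the $\vartheta_i$.

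(ii) Take a complex polynomial $p$ that equals $1$ at $x$ and vanishes on the rest of its orbit. For $y\in\C^{n_i}$, the map $z\mapsto\sum_g p(g^{-1}z)\vartheta_i(g)y$ lies in $M_i\otimes\C$ and takes the value $y$ at $x$.
\hfill$\square$

Let the columns of $V_i$ form a real basis of $(M_i)_{\le d}$. Part (i) says that
\begin{equation}\label{eq:gpsdp}
\Sigma^G_{2d}=\Bigl\{\sum_{i=1}^h\langle Q_i,V_i^TV_i\rangle\;\Big|\;Q_i\succeq0\Bigr\}.
\end{equation}
This is the semidefinite program of \cite{GP}, with real symmetric blocks of size $N_i(d)$. When $\delta_i>1$, the block may be traded for a Hermitian one of size $N_i(d)/\delta_i$. To compare (\ref{eq:gpsdp}) with all other descriptions we use the following notion from \cite{Av}.

\begin{definition}
The \emph{semidefinite extension degree} $\sxdeg\mathcal C$ of a convex set $\mathcal C$ is the least $k$ such that $\mathcal C$ is a linear image of a set defined by finitely many real linear matrix inequalities of size at most $k$.
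\end{definition}

\begin{example}\label{ex:d4}
The dihedral group $D_4$ acts on $\R^2$ by signed permutations, with invariants $\theta_1=x^2+y^2$ and $\theta_2=x^2y^2$. For sextics, the only block of size larger than two in (\ref{eq:gpsdp}) belongs to the two-dimensional representation. Its equivariants of degree at most three have the basis
\[
b=\binom{x}{y},\qquad u_1=(x^2-y^2)\binom{x}{-y},\qquad u_2=xy\binom{y}{x}.
\]
Since $u_1^Tu_2=0$, one off-diagonal entry of the $3\times3$ block has no effect on the polynomial being represented. We show next that most entries are of this kind when the degree is large and $n_i>1$.
\hfill$\diamondsuit$
\end{example}

\section{Orthogonal equivariants and overlapping blocks}
\label{sec:blocks}

A \emph{frame} of $M_i$ is a family of nonzero homogeneous elements $u_{i1},\ldots,u_{in_i}\in M_i$ such that $u_{ij}^Tu_{ik}=0$ identically for $j\ne k$.

\begin{lemma}\label{lem:frame}
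Every $M_i$ has a frame.
\end{lemma}
{\bf Proof:} By Lemma~\ref{lem:basic}(ii), there are homogeneous $b_1,\ldots,b_{n_i}\in M_i$ whose values at some real point are linearly independent. Apply the Gram--Schmidt process without divisions, expanding along the last row:
\begin{equation}\label{eq:gs}
u_{ij}=\det\left[\begin{array}{ccc}
b_1^Tb_1&\cdots&b_1^Tb_j\\
\vdots&&\vdots\\
b_{j-1}^Tb_1&\cdots&b_{j-1}^Tb_j\\
b_1&\cdots&b_j\end{array}\right].
\end{equation}
This is a homogeneous $B$-linear combination of $b_1,\ldots,b_j$, orthogonal to $b_1,\ldots,b_{j-1}$. It is nonzero, because the coefficient of $b_j$ is the Gram determinant of $b_1,\ldots,b_{j-1}$.
\hfill$\square$

We fix a frame for every $i$ and put $d_{ij}=\deg u_{ij}$ and $c=\max_{i,j}d_{ij}$. A frame rarely generates $M_i$. However, the submodule it generates accounts for almost all of $M_i$ in high degree.

\begin{lemma}\label{lem:dim}
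The subspaces $u_{ij}B_{\le d-d_{ij}}$, $j=1,\ldots,n_i$, form a direct sum in $(M_i)_{\le d}$, of codimension $O(d^{n-1})$. Moreover,
\[
N_i(d)=\frac{n_i}{|G|}\binom{n+d}{n}+O(d^{n-1}).
\]
\end{lemma}
{\bf Proof:} At a generic real point, the values of the frame form an orthogonal basis of $\R^{n_i}$. Hence the sum is direct, and the map $v\mapsto(u_{ij}^Tv)_j$ from $(M_i)_{\le d}$ to $(B_{\le d+c})^{n_i}$ is injective. This gives
\begin{equation}\label{eq:sandwich}
n_i\,\beta(d-c)\le\sum_j\beta(d-d_{ij})\le N_i(d)\le n_i\,\beta(d+c).
\end{equation}
Multiplying by $n_i/\delta_i$ and summing over $i$, we obtain from (\ref{eq:count}) that $|G|\beta(d-c)\le\binom{n+d}{n}\le|G|\beta(d+c)$ for all $d\ge0$. Thus $\beta(d)=\frac1{|G|}\binom{n+d}{n}+O(d^{n-1})$. Both claims now follow from (\ref{eq:sandwich}).
\hfill$\square$

Fix $d$. Let $w_{ij}$ be a column vector listing a basis of $B_{\le d-d_{ij}}$, which is empty if $d<d_{ij}$. Let the columns of $F_i$ form a basis of a complement in $(M_i)_{\le d}$ of the direct sum in Lemma~\ref{lem:dim}. We call $F_i$ the \emph{border}. We can now state the new representation.

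\begin{theorem}\label{thm:rep}
A polynomial $f$ belongs to $\Sigma^G_{2d}$ if and only if
\begin{equation}\label{eq:rep}
f=\sum_{i=1}^h\Bigl(\langle X_i,F_i^TF_i\rangle+\sum_{j=1}^{n_i}\bigl(2\,w_{ij}^TY_{ij}F_i^Tu_{ij}+\|u_{ij}\|^2\,w_{ij}^TZ_{ij}w_{ij}\bigr)\Bigr)
\end{equation}
for constant real matrices satisfying
\begin{equation}\label{eq:lmi}
\left[\begin{array}{cc}X_i&Y_{ij}^T\\ Y_{ij}&Z_{ij}\end{array}\right]\succeq0,
\qquad i=1,\ldots,h,\quad j=1,\ldots,n_i.
\end{equation}
The matrix in (\ref{eq:lmi}) has size
\begin{equation}\label{eq:size}
k_{ij}(d)=N_i(d)-\sum_{l\ne j}\beta(d-d_{il})=\frac1{|G|}\binom{n+d}{n}+O(d^{n-1}).
\end{equation}
\end{theorem}
{\bf Proof:} We treat one term of (\ref{eq:gpsdp}) and omit the index $i$. Use the basis $V=[\,F\;|\;u_1w_1^T\;|\;u_2w_2^T\;|\cdots]$, and number the blocks of $Q$ and of $V^TV$ by $0,1,2,\ldots$ accordingly. For distinct $j,l\ge1$, the $(j,l)$ block of $V^TV$ is $w_j(u_j^Tu_l)w_l^T=0$. Therefore $\langle Q,V^TV\rangle$ equals the corresponding term of (\ref{eq:rep}), with $X=Q_{00}$, $Y_j=Q_{j0}$ and $Z_j=Q_{jj}$. If $Q\succeq0$, then (\ref{eq:lmi}) holds, since these matrices are principal submatrices of $Q$.

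Conversely, assume (\ref{eq:lmi}), and let $X^+$ be the pseudoinverse of $X$. The Schur complement criterion gives $X\succeq0$, $Y_jX^+X=Y_j$ and $R_j:=Z_j-Y_jX^+Y_j^T\succeq0$. Let $J$ be the block column with entries $I,\,Y_1X^+,\,Y_2X^+,\ldots$, and put
\[
Q=JXJ^T+\mathrm{diag}(0,R_1,R_2,\ldots).
\]
This matrix is positive semidefinite, and $Q_{00}=X$, $Q_{j0}=Y_j$, $Q_{jj}=Z_j$. So $f\in\Sigma^G_{2d}$ by (\ref{eq:gpsdp}).

Finally, the $j$-th matrix in (\ref{eq:lmi}) omits exactly the blocks $l\ge1$ with $l\ne j$. Together with Lemma~\ref{lem:dim} this gives (\ref{eq:size}).
\hfill$\square$

The new blocks are never larger than those of (\ref{eq:gpsdp}), and their number does not depend on $d$. In effect, the SOS matrix $S_i$ of (\ref{eq:gp}) has been replaced by $n_i$ scalar sums of squares of invariants, linked only through a border of size $O(d^{n-1})$.

{\bf Example~\ref{ex:d4} continued:} {\em The pair $u_1,u_2$ is a frame, and for $d=3$ the border is $b$. The two-dimensional representation contributes
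\[
X\theta_1+(2Y_1+Z_1\theta_1)(\theta_1^2-4\theta_2)+(4Y_2+Z_2\theta_1)\theta_2,
\qquad
\left[\begin{array}{cc}X&Y_j\\Y_j&Z_j\end{array}\right]\succeq0,\quad j=1,2.
\]
Testing whether a $D_4$-invariant sextic is SOS is therefore a second-order cone program. This applies in particular to the variant of Robinson's polynomial treated in \cite{GP}.
\hfill$\diamondsuit$}

\begin{remark}
The argument also applies to matrix constraints, with no group present. A symmetric $P\in A^{r\times r}$ can be diagonalized by a congruence $U^TPU$ with $U$ polynomial and $\det U\neq0$. Using the columns of $U$ as a frame, the cone generated by the polynomials $y^TPy$, $y\in(A_{\le d})^r$, is described by $r$ blocks of size $\binom{n+d}{n}+O(d^{n-1})$, in place of one block of size $r\binom{n+d}{n}$.
\end{remark}

\section{The optimal block size}
\label{sec:opt}

To see that no further substantial reduction is possible, we use the following criterion.

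\begin{theorem}[Averkov \cite{Av}]\label{thm:av}
Let $\Omega\subseteq\R^n$ have nonempty interior, and let $\mathcal C\subseteq A_{\le2d}$ be a closed convex cone of polynomials nonnegative on $\Omega$. Suppose that there are arbitrarily large finite sets $S\subset\Omega$ such that, for every $k$-element subset $T$ of $S$, some $f\in\mathcal C$ is zero on $T$ and positive on $S\setminus T$. Then $\sxdeg\mathcal C>k$.
\end{theorem}

Combining it with Theorem~\ref{thm:rep} gives our main result.

\begin{theorem}\label{thm:opt}
For every finite group $G\subset O(n)$ and every $d$,
\[
\frac1{|G|}\binom{n+d}{n}\;\le\;\max_i\frac{N_i(d)}{n_i}\;\le\;\sxdeg\Sigma^G_{2d}\;\le\;\max_{i,j}k_{ij}(d)\;=\;\frac1{|G|}\binom{n+d}{n}+O(d^{n-1}).
\]
The lower bounds also hold for every cone $\mathcal C$ as in Theorem~\ref{thm:av} that contains $\Sigma^G_{2d}$.
\end{theorem}
{\bf Proof:} The upper bound is Theorem~\ref{thm:rep}. By (\ref{eq:count}), the number $\frac1{|G|}\binom{n+d}{n}$ is a weighted average of the $N_i(d)/n_i$, which gives the first inequality.

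For the second, fix $i$ and let $k\ge1$ be an integer with $kn_i<N_i(d)$. (If there is none, then $N_i(d)/n_i\le1$ and there is nothing to prove.) Let $\mathbb F\subset\R$ be the countable field generated by the coefficients of a basis of $(M_i)_{\le d}$. Since $\Omega$ has nonempty interior, it contains arbitrarily large finite sets $S$ whose coordinates are algebraically independent over $\mathbb F$.

Let $T\subset S$ have $k$ elements. Vanishing on $T$ imposes $kn_i<N_i(d)$ linear conditions on $v\in(M_i)_{\le d}$, with coefficients in $\mathbb F(T)$. So there is a nonzero solution $v$ with coefficients in $\mathbb F(T)$. By algebraic independence, $v$ vanishes at no point of $S\setminus T$. Theorem~\ref{thm:av}, applied with $f=\|v\|^2$, yields $\sxdeg\mathcal C>k$. Taking $k$ maximal gives $\sxdeg\mathcal C\ge N_i(d)/n_i$.
\hfill$\square$

The order of the error term cannot be improved in general. If $G$ is generated by one reflection, then $\binom{n+d}{n}=\beta(d)+\beta(d-1)$. The lower bound $\beta(d)$ then exceeds $\frac12\binom{n+d}{n}$ by $\frac12\bigl(\beta(d)-\beta(d-1)\bigr)$, which grows like $d^{n-1}$.

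\section{The smallest matrices of invariants}
\label{sec:min}

The blocks in Theorem~\ref{thm:rep} overlap, and their borders grow with $d$. One might hope to achieve a similar reduction within the simpler format (\ref{eq:gp}), by choosing other fixed matrices. In this section we determine exactly what that format allows. We admit Hermitian matrices, and multipliers from the whole invariant ring.

\subsection{The minimal representation}

Let $\K$ be $\R$, $\C$ or $\mathbb H$, and let $P$ be a Hermitian $r\times r$ matrix over $B\otimes\K$. We write $\QM(P)$ for the set of finite sums of invariants $y^*Py$ with $y\in(B\otimes\K)^r$. These are the inner products $\langle S,P\rangle=\mathrm{Re}\trace(SP)$ with SOS matrices $S=\sum yy^*$. Every term of (\ref{eq:gp}) has this form.

Let $\m\subset B$ be the ideal of invariants vanishing at the origin, and let $\mu_i$ be the multiplicity of $\vartheta_i$ in the \emph{coinvariant algebra} $A/\m A$. Equivalently, $\mu_i$ is the dimension of $\overline M_i=M_i/\m M_i$ over $\D_i$. Choose homogeneous $b_{i1},\ldots,b_{i\mu_i}\in M_i$ whose classes form a $\D_i$-basis of $\overline M_i$. Writing scalars on the right, we may identify $\R^{n_i}$ isometrically with $\D_i^{n_i/\delta_i}$, so that $G$ acts by unitary matrices. From now on, $\Pi_i$ denotes the Hermitian matrix
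\[
\Pi_i=\bigl(b_{is}^*\,b_{it}\bigr)_{s,t}\in(B\otimes\D_i)^{\mu_i\times\mu_i}.
\]

\begin{theorem}\label{thm:min}
\begin{enumerate}
\item[(a)] $\Sigma^G=\QM(\Pi_1)+\cdots+\QM(\Pi_h)$.
\item[(b)] Let $P_1,\ldots,P_N$ be real, complex or quaternionic Hermitian matrices of invariants, of sizes $r_1,\ldots,r_N$. Assume that they are positive semidefinite at every point of $\R^n$, and that
\[
\Sigma^G\subseteq\QM(P_1)+\cdots+\QM(P_N).
\]
Then there is a map $\pi:\{1,\ldots,h\}\to\{1,\ldots,N\}$ with
\[
r_j\ge\sum_{i:\,\pi(i)=j}\mu_i\qquad\mbox{for all }j.
\]
\end{enumerate}
In particular, the matrices $\Pi_i$ minimize both the largest size and the total size.
\end{theorem}

Part (a) is a small variation on \cite{GP,DR,MRS}. By the graded Nakayama lemma, $M_i$ consists of the elements $v=\sum_sb_{is}y_s$ with $y_s\in B\otimes\D_i$. For these $\|v\|^2=y^*\Pi_iy$, and Lemma~\ref{lem:basic}(i) applies. The new content is part (b), which we prove in Section~\ref{sec:proof}. Its hypothesis does not require the $P_j$ to be homogeneous or SOS.

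For reflection groups $\mu_i=n_i$, so the matrices of \cite{GP,DR} are optimal. For all other groups the total size in \cite{GP} is not optimal, because $\mu_i\le tn_i$ and $\mu_1=1<t$.

\begin{example}
For $G=\{\pm I\}$ we have $\Pi_1=1$ and $\Pi_2=xx^T$, of sizes $1$ and $n$. Both matrices in \cite{GP} have size $t\ge2^{n-1}$. By Theorem~\ref{thm:min}, no finite family of matrices of size less than $n$ can replace $\Pi_2$.
\hfill$\diamondsuit$
\end{example}

\begin{corollary}\label{cor:fg}
$\Sigma^G$ is finitely generated as a preordering of $B$, or as a quadratic module of $B$, if and only if $G$ is generated by commuting reflections.
\end{corollary}
{\bf Proof:} Distinct commuting reflections have orthogonal normals. A group generated by them consists, in suitable coordinates, of all sign changes of $x_1,\ldots,x_k$. By Lemma~\ref{lem:basic}(i), $\Sigma^G$ is then the preordering generated by $x_1^2,\ldots,x_k^2$.

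A finitely generated preordering is also a finitely generated quadratic module. If $\Sigma^G$ is one, Theorem~\ref{thm:min}(b) with all $r_j=1$ shows that all $\mu_i=1$. Then
\[
\dim A/\m A=\sum_in_i\le\sum_in_i^2/\delta_i=|G|.
\]
The $B$-module $A$ has rank $|G|$ and is generated by $\dim A/\m A$ elements. Hence equality holds above, and $A$ is free over $B$. By the Chevalley--Shephard--Todd theorem \cite[Ch.~V, \S5]{Bou}, freeness implies that $G$ is generated by reflections. Equality also gives $n_i=\delta_i$ for all $i$, so the group algebra $\R[G]$ is a product of division algebras. In such a product every element of square one is central. Thus the reflections commute.
\hfill$\square$

\subsection{Two lemmas}

The first lemma provides invariants that behave like independent variables as long as the coefficients have low degree.

\begin{lemma}\label{lem:star}
Let $m,L\ge1$ and $\xi\in(\R\setminus\{0\})^m$. There is a vector $w\in B^m$ with $w(0)=\xi$ and the following properties.
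\begin{enumerate}
\item[(i)] If $q\in A$ satisfies $|q|\le\gamma(1+\|x\|)^e\|w\|$ on $\R^n$, for constants $\gamma,e\ge0$, then $q=\sum_sa_sw_s$ with $a_s\in A_{\le e}$.
\item[(ii)] A nonzero linear or quadratic form with coefficients in $A_{\le L-1}$ does not vanish identically when $w_1,\ldots,w_m$ are substituted for its variables.
\end{enumerate}
\end{lemma}
{\bf Proof:} Since $n\ge2$, we can choose linear forms $\ell_1,\ldots,\ell_m$ with trivial stabilizers, such that $\ell_s\circ g$ and $\ell_t\circ g'$ are never proportional for $s\ne t$. Choose real numbers $\alpha_{s\nu}$ that are linearly independent over the field generated by the coefficients of all the $\ell_s\circ g$. Define
\[
p_s=\prod_{g\in G}\prod_{\nu=1}^L\bigl(\ell_s(gx)-\alpha_{s\nu}\bigr),\qquad w_s=\prod_{t\ne s}p_t .
\]
These are invariants that do not vanish at the origin. Rescaling the $w_s$ affects neither (i) nor (ii), so we may ignore the normalization $w(0)=\xi$.

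The zero set of $p_s$ is a family $\mathcal H_s$ of $L|G|$ distinct affine hyperplanes. Two hyperplanes $H',H''$ from different families are not parallel, and we call $H'\cap H''$ a \emph{crossing}. No crossing lies in a third hyperplane $H$ of the arrangement. Otherwise the equation of $H$ would be a combination of those of $H'$ and $H''$, with both coefficients nonzero and in the field above. The constant terms would then give a nontrivial linear relation among the $\alpha_{s\nu}$.

(i) The polynomial $q$ vanishes on all crossings, and $\deg q\le e+\deg w_s$ for every $s$. So it is enough to prove that a polynomial $q$ vanishing on all crossings can be written as $\sum_s a_sw_s$ with $\deg(a_sw_s)\le\deg q$. We prove this for all subarrangements, with $p_s$ and $w_s$ defined accordingly, by induction on the number of hyperplanes. If there are none, then $w_s=1$ and the claim is clear.

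Otherwise take a hyperplane $H=\{\ell=0\}$ in some $\mathcal H_s$. The restriction $q|_H$ vanishes on the distinct hyperplanes $H\cap H'$ of $H$, for $H'\notin\mathcal H_s$. Hence it is divisible by $w_s|_H$, which has the same degree as $w_s$. Thus $q=aw_s+\ell q'$ with $\deg(aw_s)\le\deg q$ and $\deg q'\le\deg q-1$. On each crossing not involving $H$, both $q$ and $w_s$ vanish while $\ell$ does not vanish identically. So $q'$ vanishes there. Apply the induction hypothesis to $q'$ and the arrangement without $H$, and multiply by $\ell$.

(ii) Multiplying a linear relation by $w_1$ gives a quadratic one. So assume that $\sum_{s\le t}c_{st}w_sw_t=0$ with $\deg c_{st}<L$. Restricting to $H\in\mathcal H_s$ shows that $c_{ss}|_H=0$. Since there are at least $L$ such hyperplanes, $c_{ss}=0$. Dividing the remaining relation by $p_1\cdots p_m$ gives
\[
\sum_{s<t}c_{st}\prod_{k\ne s,t}p_k=0 .
\]
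Hence $c_{st}$ vanishes on $H\cap H'$ for all $H\in\mathcal H_s$ and $H'\in\mathcal H_t$. For fixed $H$ these are at least $L$ distinct hyperplanes of $H$, so $c_{st}|_H=0$. As before, $c_{st}=0$.
\hfill$\square$

The second lemma turns an inequality into a factorization. Here and below, $\bb$ is an $n_i\times m$ matrix whose columns generate $M_i$ as a $B$-module.

\begin{lemma}\label{lem:div}
Let $E$ be a polynomial matrix with $m$ columns, and let $\gamma$ be a continuous function such that $\|E(x)z\|\le\gamma(x)\|\bb(x)z\|$ for all $x\in\R^n$ and $z\in\R^m$. Then $E=T\bb$ for a unique polynomial matrix $T$, and the operator norm of $T(x)$ is at most $|\gamma(x)|$.
\end{lemma}
{\bf Proof:} By Lemma~\ref{lem:basic}(ii), $\bb(x)$ has rank $n_i$ at every complex point with trivial stabilizer. At real points $\ker\bb(x)\subseteq\ker E(x)$. So $T=E\bb^T(\bb\bb^T)^{-1}$ is the unique rational solution of $E=T\bb$, and its norm is at most $|\gamma|$ on a dense subset of $\R^n$.

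Near a complex point with trivial stabilizer we have $T=E_I\bb_I^{-1}$ for a suitable set $I$ of columns, so $T$ is regular there. Suppose that an entry of $T$, written in lowest terms, has a nonconstant denominator. An irreducible component of the complex zero set of this denominator is a hypersurface contained in the union of the fixed spaces of the elements $g\ne1$. It is therefore one of these spaces, and so it is the complexification of a real hyperplane. The numerator is nonzero at some real point of this hyperplane. Near that point the entry is unbounded, which is a contradiction.
\hfill$\square$

\subsection{Proof of the lower bound}
\label{sec:proof}

Assume the hypothesis of Theorem~\ref{thm:min}(b). By identifying $\K^r$ with a real vector space, we regard each $P_j$ as a real symmetric matrix over $B$. The original scalars will be needed only in the last step.

Call a polynomial matrix $\Psi$ \emph{dominated by $P_j$, of type $k$}, if its columns lie in $M_k$ and there is a constant $\gamma$ with $\|\Psi(x)z\|^2\le\gamma\,z^TP_j(x)z$ for all real $x$ and $z$.

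\begin{lemma}\label{lem:key}
Fix $i$, a matrix $\bb$ as above, and $\xi\in(\R\setminus\{0\})^m$. There are an element $v\in M_i$ with $v\equiv\bb\xi$ modulo $\m M_i$, an index $j$, and a vector $y$ over $B$ such that:
\begin{enumerate}
\item[(i)] For every $\Psi$ dominated by $P_j$, of type $k$, we have $\Psi y=Tv$ with a constant matrix $T$ that intertwines $\vartheta_i$ and $\vartheta_k$.
\item[(ii)] For some $\Phi$ dominated by $P_j$, of type $i$, we have $\Phi y=v$.
\end{enumerate}
\end{lemma}
{\bf Proof:} For each $j$, let $P_j^-$ be the inverse of a nonsingular principal submatrix of $P_j$ of maximal size, padded with zeros. It is symmetric, and $P_jP_j^-P_j=P_j$. Fix $0\neq\Delta\in B$ such that all $\Delta P_j^-$ are polynomial.

Take $w$ from Lemma~\ref{lem:star} and put $v=\bb w$. Below, \emph{bounded degree} means degree bounded in terms of $\bb$, $\Delta$ and the $P_j$ alone. We choose $L$ larger than all these bounds. By hypothesis,
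\begin{equation}\label{eq:decomp}
\|\bb w\|^2=\sum_l y_l^TP_{j_l}y_l
\end{equation}
for some vectors $y_l$ over $B$, and all terms are nonnegative on $\R^n$. In the three steps that follow, $(P,y)$ stands for any one of the pairs $(P_{j_l},y_l)$.

\emph{Step 1: a matrix identity.} We have
\[
\|Py\|^2\le\trace(P)\,y^TPy\le\trace(P)\,\|\bb w\|^2 .
\]
By Lemma~\ref{lem:star}(i), $Py=Ew$ for a polynomial matrix $E$ of bounded degree. By Lemma~\ref{lem:star}(ii), $E$ is unique, so its entries are invariant. Since $\Delta(PP^-E-E)w=0$, the same lemma gives $PP^-E=E$.

The matrix $C=P^-E$ has invariant rational entries, and
\[
PC=E,\qquad P(y-Cw)=0,\qquad y^TPy=w^TC^TPCw .
\]
The symmetric matrix $\Delta C^TPC=\Delta E^TP^-E$ is polynomial, of bounded degree. Multiplying (\ref{eq:decomp}) by $\Delta$ and applying Lemma~\ref{lem:star}(ii), we obtain
\begin{equation}\label{eq:matrixid}
\bb^T\bb=\sum_lC_l^TP_{j_l}C_l .
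\end{equation}
In particular $C^TPC\preceq\bb^T\bb$ at all real points where $\Delta\ne0$.

\emph{Step 2: property (i) holds for every pair.} Let $\Psi$ be dominated by $P$, with constant $\gamma$. Then $\Psi$ has bounded degree, and it annihilates the kernel of $P$. Hence $\Psi y=\Psi Cw$. On the other hand $\|\Psi y\|^2\le\gamma\|\bb w\|^2$, so Lemma~\ref{lem:star}(i) gives $\Psi y=E'w$ with $E'$ polynomial of bounded degree. Since $\Delta(\Psi C-E')w=0$, Lemma~\ref{lem:star}(ii) shows that $\Psi C=E'$.

By (\ref{eq:matrixid}), $\|E'z\|^2\le\gamma\|\bb z\|^2$ for all $z$ wherever $\Delta\ne0$, and then everywhere by continuity. Lemma~\ref{lem:div} gives $E'=T\bb$ with $T$ polynomial and bounded on $\R^n$. So $T$ is constant. The columns of $\Psi C$ are equivariant and $\bb$ generically has rank $n_i$, so $T$ is an intertwiner. We have shown that
\begin{equation}\label{eq:T}
\Psi C=T\bb,\qquad\Psi y=Tv .
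\end{equation}

\emph{Step 3: property (ii) holds for some pair.} Since $E=PC$, the Cauchy--Schwarz inequality, (\ref{eq:matrixid}) and continuity give
\begin{equation}\label{eq:cs}
(z'^TEz)^2\le(z'^TPz')\,\|\bb z\|^2
\end{equation}
on $\R^n$, for all real vectors $z,z'$. Thus $\|Ez\|^2\le\trace(P)\|\bb z\|^2$, and by Lemma~\ref{lem:div} we have $E=\Phi^T\bb$ for a unique polynomial matrix $\Phi$. As $E$ is invariant, uniqueness shows that the columns of $\Phi$ lie in $M_i$. At a generic point, $\bb z$ ranges over all of $\R^{n_i}$. So (\ref{eq:cs}) implies $\|\Phi z'\|^2\le z'^TPz'$, and $\Phi$ is dominated by $P$.

By (\ref{eq:T}), $\Phi C=T\bb$ and $\Phi y=Tv$ for some $T\in\D_i$. Moreover,
\[
C^TPC=C^T\Phi^T\bb=\bb^TT^T\bb .
\]
The left-hand side of (\ref{eq:matrixid}) is nonzero, so $T\ne0$ for at least one pair. For that pair $T$ is invertible, and $T^{-1}\Phi$ has property (ii).
\hfill$\square$

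{\bf Proof of Theorem~\ref{thm:min}(b):} Fix $i$. Choose an infinite sequence of vectors $\xi\in(\R\setminus\{0\})^m$ such that any $\mu_i$ of the classes of $\bb\xi$ in $\overline M_i$ are independent over $\D_i$. This can be done inductively, since each new vector only has to avoid finitely many proper subspaces. Apply Lemma~\ref{lem:key} to every $\xi$. Some index $j$ occurs at least $\mu_i$ times, and we call it $\pi(i)$. We obtain triples $(v_{ia},y_{ia},\Phi_{ia})$, $a=1,\ldots,\mu_i$, attached to $P_{\pi(i)}$, such that the classes of $v_{i1},\ldots,v_{i\mu_i}$ are independent over $\D_i$.

Now fix $j$, and let $\K$ be the scalars of $P_j$. Regard the $y_{ia}$ with $\pi(i)=j$ as elements of $(B\otimes\K)^{r_j}$. It suffices to show that their values at the origin are linearly independent in the right vector space $\K^{r_j}$.

Suppose that $\sum_{i,a} y_{ia}(0)\kappa_{ia}=0$ is a nontrivial relation. After multiplying on the right, we may assume that $\kappa_{k\alpha}=1$ for some pair $(k,\alpha)$. The real coordinates of $\sum y_{ia}\kappa_{ia}$ lie in $\m$, so
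\begin{equation}\label{eq:relation}
\sum_{i,a}\Phi_{k\alpha}(y_{ia}\kappa_{ia})\in\m M_k .
\end{equation}
Right multiplication by $\kappa\in\K$ multiplies $y^*P_jy$ by $|\kappa|^2$. Hence each map $y\mapsto\Phi_{k\alpha}(y\kappa)$ is again dominated by $P_j$, of type $k$. By Lemma~\ref{lem:key}(i) and Schur's lemma, the term $(i,a)$ of (\ref{eq:relation}) is zero if $i\ne k$, and lies in $\D_kv_{ka}$ if $i=k$. The term $(k,\alpha)$ equals $v_{k\alpha}$. So (\ref{eq:relation}) is a nontrivial $\D_k$-linear relation among the classes of the $v_{ka}$, which is a contradiction.
\hfill$\square$

\section{The algorithm}

We collect the steps that lead to the program of Theorem~\ref{thm:rep}. The only new computation that depends on the group is the choice of frames.

{\bf Algorithm I} (Frames)

{\bf Input:} a finite group $G\subset O(n)$.
\begin{enumerate}
\item Compute generators of $B$ and of each $M_i$, as in \cite{GP}.
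\item For each $i$, find a frame of $M_i$. Formula (\ref{eq:gs}) always gives one.
\end{enumerate}
{\bf Output:} the frames $u_{ij}$.

{\bf Algorithm II} (Sums of squares with overlapping blocks)

{\bf Input:} the frames, and $f\in B_{\le2d}$.
\begin{enumerate}
\item List the bases $w_{ij}$, and compute the borders $F_i$ by linear algebra.
\item Solve the semidefinite program (\ref{eq:rep})--(\ref{eq:lmi}).
\item If it is feasible, form and factor the matrices $Q$ in the proof of Theorem~\ref{thm:rep}.
\end{enumerate}
{\bf Output:} an SOS decomposition of $f$, if one exists.

For a constrained problem with invariant data, the SOS multipliers can be taken invariant by averaging. The same reduction then applies to each of them.

\section{Computational savings}

The sizes (\ref{eq:size}) depend only on the Molien series and on the degrees of the frames. We evaluate them for two families of groups.

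\subsection{Dihedral groups}

Let $m$ be even, and let the dihedral group $D_m$ of order $2m$ act on $\R^2=\C$. Then $B=\R[\,|z|^2,\mathrm{Re}\,z^m]$. The modules of the one-dimensional representations are free of rank one, so their blocks have size at most $\beta(d)$.

The two-dimensional representations are indexed by $1\le k<m/2$. Their modules are free with basis $z^k,\bar z^{\,m-k}$, so the block in (\ref{eq:gpsdp}) has size $\beta(d-k)+\beta(d-m+k)$. Since $m$ is even, $|z|^{m-2k}$ is an invariant polynomial. The two equivariants
\[
u_\pm=\bar z^{\,m-k}\pm|z|^{m-2k}z^k
\]
are the sum and difference of two vectors of equal length, so they form a frame. By (\ref{eq:size}), both new blocks have size $\beta(d-k)\le\beta(d)$. The lower bound $N_1(d)=\beta(d)$ of Theorem~\ref{thm:opt} is therefore attained.

\begin{corollary}
For even $m$ and every $d$, $\ \sxdeg\Sigma^{D_m}_{2d}=\dim\R[x,y]^{D_m}_{\le d}$.
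\end{corollary}

\subsection{Symmetric groups}

Let $S_n$ act by permuting the variables. By Lemma~\ref{lem:dim} and Theorem~\ref{thm:opt}, the ratio of the largest block in (\ref{eq:gpsdp}) to the optimum tends to $\max_in_i$ as $d\to\infty$. By (\ref{eq:count}) this limit is at least $\sqrt{n!/p(n)}$, where $p(n)$ is the number of partitions of $n$.

\begin{example}
For $S_3$, the module of the two-dimensional representation is free with generators of degrees $1$ and $2$. Formula (\ref{eq:gs}) gives a frame of degrees $1$ and $4$. The block of size $\beta(d-1)+\beta(d-2)$ is replaced by two blocks, of sizes
\[
\beta(d-1)+\beta(d-2)-\beta(d-4)\qquad\mbox{and}\qquad\beta(d-2).
\]
The one-dimensional representations give blocks of sizes $\beta(d)$ and $\beta(d-3)$. The resulting program is optimal for all $d\le6$. Further values are shown in Table~\ref{tab:sizes}.
\hfill$\diamondsuit$
\end{example}

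\begin{table}[h]
\begin{center}
\begin{tabular}{c|l|cccccc}
 & $d=$ & 3 & 5 & 6 & 7 & 10 & 20\\ \hline
$D_4$ on $\R^2$ & program of \cite{GP} & 3 & 6 & 6 & 10 & 15 & 55\\
 & Theorem~\ref{thm:rep} (optimal) & 2 & 4 & 6 & 6 & 12 & 36\\ \hline
$S_3$ on $\R^3$ & program of \cite{GP} & 7 & 18 & 27 & 39 & 94 & 588\\
 & Theorem~\ref{thm:rep} & 7 & 16 & 23 & 32 & 71 & 384\\
 & lower bound & 7 & 16 & 23 & 31 & 67 & 358
\end{tabular}
\end{center}
\caption{Size of the largest block for polynomials of degree at most $2d$.}
\label{tab:sizes}
\end{table}

Two limitations remain. First, the savings start only when $d$ reaches the degrees of two members of a frame, and these degrees can be large for large groups. Second, for a general group we determine $\sxdeg\Sigma^G_{2d}$ only up to the term $O(d^{n-1})$. For $S_3$ and $d=7$, for instance, we do not know whether it equals $31$ or $32$.

\begin{thebibliography}{99}

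\bibitem{Av} G.~Averkov, Optimal size of linear matrix inequalities in semidefinite approaches to polynomial optimization, \emph{SIAM J. Appl. Algebra Geom.} 3 (2019) 128--151.

\bibitem{BR} G.~Blekherman, C.~Riener, Symmetric non-negative forms and sums of squares, \emph{Discrete Comput. Geom.} 65 (2021) 764--799.

\bibitem{Bou} N.~Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 4--6}, Springer, 2002.

\bibitem{BS} D.~Brosch, J.~Schmucker, Symmetric term sparsity, arXiv:2612.15291.

\bibitem{CDLR} M.~D. Choi, Z.~D. Dai, T.~Y. Lam, B.~Reznick, The Pythagoras number of some affine algebras and local algebras, \emph{J. Reine Angew. Math.} 336 (1982) 45--82.

\bibitem{CKS} J.~Cimpri\v c, S.~Kuhlmann, C.~Scheiderer, Sums of squares and moment problems in equivariant situations, \emph{Trans. Amer. Math. Soc.} 361 (2009) 735--765.

\bibitem{DR} S.~Debus, C.~Riener, Reflection groups and cones of sums of squares, \emph{J. Symbolic Comput.} 119 (2023) 112--144.

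\bibitem{FSP} H.~Fawzi, J.~Saunderson, P.~A. Parrilo, Sparse sums of squares on finite abelian groups and improved semidefinite lifts, \emph{Math. Program.} 160 (2016) 149--191.

\bibitem{GP} K.~Gatermann, P.~A. Parrilo, Symmetry groups, semidefinite programs, and sums of squares, \emph{J. Pure Appl. Algebra} 192 (2004) 95--128.

\bibitem{GHM} A.~V. Geramita, B.~Harbourne, J.~Migliore, Star configurations in $\mathbb P^n$, \emph{J. Algebra} 376 (2013) 279--299.

\bibitem{GJSW} R.~Grone, C.~R. Johnson, E.~M. S\'a, H.~Wolkowicz, Positive definite completions of partial Hermitian matrices, \emph{Linear Algebra Appl.} 58 (1984) 109--124.

\bibitem{Handa} M.~Handa, M.~Tyburec, G.~Fantuzzi, V.~Magron, M.~Ko\v cvara, Moment-SOS hierarchies for arrow-type polynomial matrix inequalities with applications to structural optimization, arXiv:2509.02849.

\bibitem{KMMW} I.~Klep, V.~Magron, T.~Metzlaff, J.~Wang, Exploiting term sparsity in symmetry-adapted basis for polynomial optimization, arXiv:2511.18019.

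\bibitem{LL} N.~Leijenhorst, D.~de Laat, Solving clustered low-rank semidefinite programs arising from polynomial optimization, arXiv:2202.12077.

\bibitem{MRS} P.~Moustrou, C.~Riener, R.~Schabert, Constructively describing orbit spaces of finite groups by few inequalities, \emph{J. Symbolic Comput.} 132 (2026) 102471.

\bibitem{OSV} F.~M. de Oliveira Filho, A.~Spomer, F.~Vallentin, Bounding the density of spherical polygon packings, arXiv:2604.21451.

\bibitem{RTAL} C.~Riener, T.~Theobald, L.~Jansson Andr\'en, J.~B. Lasserre, Exploiting symmetries in SDP-relaxations for polynomial optimization, \emph{Math. Oper. Res.} 38 (2013) 122--141.

\end{thebibliography}
\end{document}
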